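\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[Maximal restriction through a square function]{Maximal restriction estimates through a square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mmd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Ramos's theorem that almost every point of the circle is a Lebesgue point of $\widehat f$ when $f\in L^p(\R^2)$ and $1\le p<\frac43$, and of the underlying maximal inequality in its full range. Plancherel's theorem dominates the strong maximal function of $\widehat f$ pointwise by a square function. One subdivision in the manner of Christ and Kiselev then bounds the square function. The same proof covers spheres in the whole Tomas--Stein range.
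\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma$ be a finite Borel measure on $\R^d$, and write $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,\mmd x$. A restriction estimate for $\sigma$ is an inequality
\begin{equation}\label{restrict}
\|\widehat f\|_{L^q(\sigma)}\le A\|f\|_{L^p(\R^d)},\qquad f\in\mathcal S(\R^d).
\end{equation}
When it holds, $f\mapsto\widehat f$ extends to a bounded \emph{restriction operator} $\mathcal R\colon L^p(\R^d)\to L^q(\sigma)$. For arclength on the circle $\Sp^1$, the classical theorem of Fefferman and Stein \cite{Fefferman}, Zygmund \cite{Zygmund} and Carleson and Sj\"olin \cite{CS} says that \eqref{restrict} holds whenever
\begin{equation}\label{range}
1\le p<\tfrac43,\qquad 1\le q\le p'/3.
\end{equation}

M\"uller, Ricci and Wright \cite{MRW} asked how $\mathcal Rf$ is related pointwise to $\widehat f$. They showed that for $p<\frac87$ almost every point of the circle is a Lebesgue point of $\widehat f$, and Ramos \cite{Ramos1} reached the full range. To state his result, let \emph{rectangle} mean a product of $d$ bounded intervals of the form $[a,b)$, and let
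\[
Mg(\xi)=\sup_{R\text{ centred at }\xi}\ \frac1{|R|}\int_R|g|
\]
be the strong maximal function, the supremum being over nonempty rectangles.

\begin{theorem}[Ramos \cite{Ramos1}]\label{circle}
Let $f\in L^p(\R^2)$ with $1\le p<\frac43$. Then almost every $\xi\in\Sp^1$ is a Lebesgue point of $\widehat f$, with regularised value $\mathcal Rf(\xi)$. Moreover, $\|M\widehat f\|_{L^q(\Sp^1)}\le C_{p,q}\|f\|_p$ throughout the range \eqref{range}.
\end{theorem}

The proof in \cite{Ramos1} linearises $M$ by a measurable choice of rectangles and a phase. It then passes to the adjoint and repeats the Carleson--Sj\"olin argument for the resulting operator with variable kernel, which is controlled by the iterated strong maximal function. A streamlined version in \cite{Ramos2} dispenses with an interpolation step, and Fraccaroli \cite{Fraccaroli} carries the scheme over to convex curves.

Our proof needs no linearisation, no adjoint operator and no maximal theorem. The circle enters only through the ordinary estimate \eqref{restrict}, which is already needed to define $\mathcal R$. We therefore prove the following statement, at no extra cost.

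\begin{theorem}\label{general}
Let $\sigma$ be a finite Borel measure on $\R^d$ satisfying \eqref{restrict} with $1\le p<2$ and $p<q\le\infty$. Then for every $f\in L^p(\R^d)$,
\begin{equation}\label{maximal}
\|M\widehat f\|_{L^q(\sigma)}\le C_{d,p,q}\,A\,\|f\|_p,
\end{equation}
and for $\sigma$-almost every $\xi$, with $R$ ranging over the rectangles centred at $\xi$,
\begin{equation}\label{lebesgue}
\lim_{\operatorname{diam}R\to0}\frac1{|R|}\int_R|\widehat f(y)-\mathcal Rf(\xi)|\,\mmd y=0.
\end{equation}
\end{theorem}

The closest earlier work in this direction is that of Kova\v c \cite{Kovac}, to whom the idea of upgrading \eqref{restrict} by the method of Christ and Kiselev \cite{CK} is due, and its multi-parameter extension by Bulj and Kova\v c \cite{BK}. Their maximal functions have the absolute value \emph{outside} the average. They obtain Lebesgue points only for exponents up to $2p/(p+1)$, which on the circle gives back the threshold $\frac87$. It is noted in \cite{Kovac} that Theorem \ref{circle} is not recovered, and \cite{BK} poses as an open problem whether \eqref{restrict} with $p<q$ gives Lebesgue points for all $f\in L^p$.

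The new step here is to handle the absolute value \emph{inside} the average by a pointwise comparison with a square function over disjoint rectangles. The techniques behind our two lemmas are known. The proof of Lemma \ref{pointwise} is the Plancherel argument of Gallagher \cite[Lemma 1]{Gallagher} for exponential sums. Lemma \ref{square} is a version for disjoint rectangles of the variational Christ--Kiselev lemma of Oberlin, Seeger, Tao, Thiele and Wright \cite[Appendix B]{OSTTW}. Its proof adapts the inductive form of that argument, which is used in \cite{Kovac} and credited there, in the maximal case, to Tao. Related multi-parameter variational bounds are due to Dabhi \cite{Dabhi}.

Section \ref{main} contains the whole proof. Section \ref{high} records the consequence for higher-dimensional spheres.

\section{Main Argument}\label{main}

Write $f_E=f1_E$. For $f\in L^1(\R^d)$ define
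\[
Vf(\xi)=\sup_{\mathcal Q}\Big(\sum_{Q\in\mathcal Q}|\widehat{f_Q}(\xi)|^2\Big)^{1/2},
\]
where $\mathcal Q$ runs over all finite families of pairwise disjoint rectangles. Clearly $Vf\le\|f\|_1$. Both $Vf$ and $M\widehat f$ are suprema of continuous functions, hence Borel measurable.

\begin{lemma}\label{pointwise}
If $f\in L^1(\R^d)$, then $M\widehat f(\xi)\le(\pi/2)^d\,Vf(\xi)$ for every $\xi\in\R^d$.
\end{lemma}

\begin{proof}
After modulating $f$ we may take $\xi=0$. Let $R$ and $Q$ be the rectangles centred at $0$ with side lengths $\ell_j$ and $1/\ell_j$, respectively. For $y\in R$,
\[
\widehat{1_Q}(y)=\prod_{j=1}^d\frac{\sin(\pi y_j/\ell_j)}{\pi y_j}\ge(2/\pi)^d|Q|.
\]
The translates of $Q$ by $\Lambda=\prod_j\ell_j^{-1}\Z$ tile $\R^d$, and $f*1_Q(x)=\widehat{f_{x+Q}}(0)$. By Plancherel's theorem,
\[
(2/\pi)^{2d}|Q|^2\int_R|\widehat f|^2\le\int_{\R^d}|f*1_Q|^2
=\int_Q\sum_{k\in\Lambda}|\widehat{f_{x+k+Q}}(0)|^2\,\mmd x\le|Q|\,Vf(0)^2.
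\]
Since $|Q|=1/|R|$, the mean of $|\widehat f|^2$ over $R$ is at most $(\pi/2)^{2d}Vf(0)^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

From now on assume the hypotheses of Theorem \ref{general}. If $f\in L^p$ has compact support, its mollifications converge to it in both $L^1$ and $L^p$. Thus $\mathcal Rf=\widehat f$ $\sigma$-almost everywhere, and \eqref{restrict} holds for $f$.

\begin{lemma}\label{square}
If $f\in L^p(\R^d)$ has compact support, then $\|Vf\|_{L^q(\sigma)}\le C_{d,p,q}\,A\,\|f\|_p$.
\end{lemma}

\begin{proof}
Fix a rectangle $B$, and let $K$ be the supremum of $\|Vf\|_{L^q(\sigma)}$ over all $f$ that vanish outside $B$ and have $\|f\|_p=1$. It is finite, since $Vf\le\|f\|_1\le|B|^{1/p'}$ and $\sigma$ is finite.

Take such an $f$ and an integer $N\ge1$. For each $j$, divide the $j$th side of $B$ into $N$ intervals so that each of the $N$ corresponding \emph{slabs} $S\subset B$ has $\int_S|f|^p=1/N$. There are $dN$ slabs in all, and together they cut $B$ into $N^d$ \emph{cells} $E$. We claim that, pointwise,
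\begin{equation}\label{split}
Vf\le\sum_E|\widehat{f_E}|+3^{d/2}\Big(\sum_S(Vf_S)^2\Big)^{1/2}.
\end{equation}

Let $\mathcal Q$ be a finite family of disjoint rectangles, which we may take to lie in $B$. Cut each side of each $Q\in\mathcal Q$ at the first and last division points it contains, if there are any. This splits $Q$ into a possibly empty core $Q^\circ$, which is a union of cells, and at most $3^d$ border rectangles $P$, each contained in a slab. The triangle and Cauchy--Schwarz inequalities give
\[
\Big(\sum_{Q}|\widehat{f_Q}|^2\Big)^{1/2}\le\sum_Q|\widehat{f_{Q^\circ}}|+3^{d/2}\Big(\sum_P|\widehat{f_P}|^2\Big)^{1/2},
\]
where $P$ runs over the border rectangles of all $Q\in\mathcal Q$. Each cell lies in at most one core. The rectangles $P$ inside a given slab $S$ are disjoint, so they contribute at most $(Vf_S)^2$ to the last sum. This proves \eqref{split}.

Put $r=\min(2,q)$, so that $r>p$. Bound the $\ell^2$ norm in \eqref{split} by the $\ell^r$ norm, and take norms in $L^q(\sigma)$. Applying \eqref{restrict} to each $f_E$ and the triangle inequality in $L^{q/r}(\sigma)$ to the sum over slabs, we get
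\begin{align*}
\|Vf\|_{L^q(\sigma)}&\le N^dA+3^{d/2}\Big(\sum_S\|Vf_S\|_{L^q(\sigma)}^r\Big)^{1/r}\\
&\le N^dA+3^{d/2}(dN)^{1/r}N^{-1/p}K.
\end{align*}
As $r>p$, we can choose $N=N(d,p,q)$ so that the coefficient of $K$ is at most $\frac12$. Then $K\le N^dA+K/2$, so $K\le2N^dA$ for every $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The two lemmas give \eqref{maximal} for $f_n=f1_{[-n,n)^d}$, and the rest is the usual approximation argument. By the Hausdorff--Young inequality $\widehat{f_n}\to\widehat f$ in $L^{p'}(\R^d)$. Hence $M\widehat f\le\liminf_n M\widehat{f_n}$ everywhere, and \eqref{maximal} follows from Fatou's lemma.

Each $\widehat{f_n}$ is continuous and equals $\mathcal Rf_n$ $\sigma$-almost everywhere. So, for $\sigma$-almost every $\xi$ and all $n$, the upper limit of the averages in \eqref{lebesgue} is at most
\[
M(\widehat f-\widehat{f_n})(\xi)+|\mathcal R(f-f_n)(\xi)|.
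\]
By \eqref{maximal} and \eqref{restrict} this tends to $0$ in $L^q(\sigma)$, hence $\sigma$-almost everywhere along a subsequence. This proves \eqref{lebesgue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
Apply Theorem \ref{general} with $q=p'/3>\frac43>p$. Smaller $q$ follow by H\"older's inequality. A ball lies in a concentric cube of comparable measure, so \eqref{lebesgue} also holds for balls.
\end{proof}

\begin{remark}
The assertion about Lebesgue points needs \eqref{restrict} for just one $q>p$, so the elementary non-endpoint case of the restriction theorem suffices. We recall its classical proof. The case $p=1$ is trivial, so let $1<p<\frac43$ and $s=(p'/2)'<2$. Off a null set, the map $(t,u)\mapsto e^{it}+e^{iu}$ is two-to-one on $[0,2\pi)^2$, with Jacobian $|\sin(t-u)|$. For $h\in C(\Sp^1)$ the Hausdorff--Young inequality therefore gives
\[
\|\widehat{h\sigma}\|_{p'}^{2s}\le\|h\sigma*h\sigma\|_s^s
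=2^{s-1}\iint\frac{|h(e^{it})h(e^{iu})|^s}{|\sin(t-u)|^{s-1}}\,\mmd t\,\mmd u\le C_s\|h\|_{L^{2s}(\sigma)}^{2s}.
\]
The last step uses $2ab\le a^2+b^2$ and $s-1<1$. By duality, \eqref{restrict} holds with $q=(2s)'>\frac43>p$.
\end{remark}

\section{The high-dimensional result}\label{high}

Building on work of Vitturi \cite{Vitturi}, Ramos also treats $\Sp^{d-1}$ for $d\ge3$ and $p\le\frac43$, with averages over balls \cite[Theorems 3 and 4]{Ramos1}. Since $\frac{2(d+1)}{d+3}\ge\frac43$ for $d\ge3$, those results are contained in the following one.

\begin{theorem}\label{sphere}
Let $\sigma$ be surface measure on $\Sp^{d-1}$, $d\ge3$, and let
\[
1\le p\le\frac{2(d+1)}{d+3},\qquad 1\le q\le\frac{d-1}{d+1}\,p'.
\]
Then $\|M\widehat f\|_{L^q(\sigma)}\le C_{d,p,q}\|f\|_p$ for all $f\in L^p(\R^d)$, and $\sigma$-almost every $\xi$ is a Lebesgue point of $\widehat f$, with regularised value $\mathcal Rf(\xi)$.
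\end{theorem}

\begin{proof}
The Tomas--Stein theorem (see \cite{Tomas} and \cite[Chapter IX]{Stein}) is \eqref{restrict} with $p=\frac{2(d+1)}{d+3}$ and $q=2$. Interpolation with the trivial $L^1\to L^\infty$ bound gives \eqref{restrict} for every $p$ in the stated range, with $q=\frac{d-1}{d+1}p'\ge2>p$. Now apply Theorem \ref{general}, and H\"older's inequality for smaller $q$.
\end{proof}

\begin{remark}
Section 4.3 of the arXiv version of \cite{Ramos2} asserts that such bounds for the strong maximal function fail in high dimensions. There $\widehat f$ is the indicator of a tube of radius $t$ about the last coordinate axis, and the argument uses the lower bound $M\widehat f\gtrsim t$ on a fixed set of positive surface measure. That lower bound does not hold for $d\ge3$. Indeed, $M\widehat f(\xi)\lesssim\prod_{j<d}t/(t+|\xi_j|)$, which is $O(t^{d-1})$ at every point off the coordinate hyperplanes.
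\end{remark}

\end{document}
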